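\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,ytableau,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Sn}{\mathcal{S}_n}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\ytableausetup{centertableaux,smalltableaux}

\begin{document}

\title{A short proof of the bidominance theorem for hyperoctahedral Specht ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

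\begin{abstract}
The Specht ideals of the hyperoctahedral group $B_n$ are indexed by the bipartitions of $n$. Debus, Moustrou, Riener and Verdure proved that the inclusions among these ideals, and among their varieties, are governed by the bidominance order. We give a short and self-contained proof of their theorem. It uses neither the covering relations of the order nor the corresponding theorem for the symmetric group: all inclusions follow from one identity, in which the rearrangement inequality rules out cancellation. The same identity describes the poset of Specht ideals of the groups $G(r,1,n)$, in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

When a finite group acts on a polynomial ring, its irreducible representations give rise to invariant ideals, and one can ask how much of the algebra of these ideals is visible in the combinatorics of their labels. For the \emph{symmetric group} $\Sn$ the labels are partitions, and the representations are spanned by Specht polynomials \cite{Spe35}. The ideals they generate appear in special cases in work of Li and Li \cite{LL81}. They were studied in general by Haiman and Woo \cite{Woo05} and by Moustrou, Riener and Verdure \cite{MRV21}; see also \cite{MOY22}. Their inclusions are described by the dominance order.

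\medskip

For the \emph{hyperoctahedral group} $B_n$ the labels are bipartitions \cite{Spe37}. The main theorem of Debus, Moustrou, Riener and Verdure \cite[Theorem 5.1]{DMRV23} states that inclusion of $B_n$-Specht ideals and reverse inclusion of their varieties are both equivalent to \emph{bidominance}. Related results have since been obtained for type $D$ and the dihedral groups \cite{DG25}, for ideals attached to the orbit types of $G(r,1,n)$ \cite{NT26}, and for diagonal actions of $\Sn$ \cite{ERV26}. For the $B_n$ theorem itself, the original proof is the only one we know of. Its difficult part is to deduce the inclusion of ideals from bidominance. A long case analysis first shows that the covering relations of the order are of four types. Two of these are treated with the proof of the $\Sn$ theorem, and the other two with identities between Vandermonde products, established through divisibility and leading terms.

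\medskip

In this article we treat any two comparable bipartitions in one step. A Specht polynomial is the antisymmetrization of a monomial along the columns of a bitableau. If the boxes are numbered row by row, alternating between the two diagrams, then bidominance says that one of these monomials divides the other. We multiply the first Specht polynomial by the quotient and antisymmetrize along the columns of the second. Every term of the result is then either zero or exactly the second Specht polynomial, and the inclusion follows.

Several ingredients come from earlier work. Antisymmetrizing a monomial multiple of a Specht polynomial is the device used for covering pairs in \cite{MRV21,DMRV23}. The points at which we evaluate for the converse are instances of the two families in \cite[Lemmas 5.4 and 5.5]{DMRV23}, chosen so that one argument handles both. What we add is the choice of numbering together with Lemma~\ref{lem:sign}, which controls all signs for an arbitrary pair of shapes. Apart from the Vandermonde determinant, everything we use is proved below.

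\medskip

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:poset} contains two short lemmas on bipartitions. The theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:ext}, which is not needed for the proof, carries the argument over to other groups and coefficient rings, and Section~\ref{sec:end} closes with open questions.

\section{Definition and first properties of \texorpdfstring{$B_n$}{Bn}-Specht ideals}\label{sec:def}

As in \cite{DMRV23}, $\K$ is a field of characteristic $0$. We write $[n]=\{1,\ldots,n\}$ and $\x^v=\x_1^{v_1}\cdots\x_n^{v_n}$. The group $\Sn$ acts on $\K[\x]=\K[\x_1,\ldots,\x_n]$ by $\sigma\x_i=\x_{\sigma(i)}$ and on vectors by $(\sigma v)_{\sigma(i)}=v_i$, so that $\sigma\x^v=\x^{\sigma v}$. Inequalities and congruences between vectors are meant coordinatewise. For a subgroup $G\subset\Sn$ we put
\[
A_G=\sum_{\sigma\in G}\epsilon(\sigma)\,\sigma ,
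\]
where $\epsilon$ is the sign. Thus $A_G\,\tau=\tau A_G=\epsilon(\tau)A_G$ for $\tau\in G$.

\subsection{Definitions}
A \emph{bipartition} of $n$ is a pair $(\lambda,\mu)$ of partitions of total size $n$; partitions are padded with zeros. A \emph{bitableau} $(T,S)$ of shape $(\lambda,\mu)$ is a bijective filling of the two Young diagrams with the elements of $[n]$. By a \emph{column} of $(T,S)$ we mean a column of $T$ or a column of $S$.

\begin{definition}
The \emph{Specht polynomial} of a bitableau $(T,S)$ is
\begin{equation}\label{eq:product}
\spe_{(T,S)}=\prod_{(i,j)}(\x_i^2-\x_j^2)\prod_{k\in S}\x_k,
\end{equation}
where $(i,j)$ runs over the pairs with $i$ above $j$ in the same column. The \emph{Specht ideal} $I_{(\lambda,\mu)}\subset\K[\x]$ is generated by the Specht polynomials of shape $(\lambda,\mu)$. Its zero set in $\K^n$ is the \emph{Specht variety} $V_{(\lambda,\mu)}$.
\end{definition}

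\subsection{Specht polynomials as alternating sums}
We single out one bitableau of each shape.

\begin{definition}\label{def:level}
A box in row $k$ of $\lambda$ has \emph{level} $2k-2$, and a box in row $k$ of $\mu$ has \emph{level} $2k-1$. The \emph{row bitableau} of $(\lambda,\mu)$ numbers the boxes $1,\ldots,n$ by increasing level, and from left to right within a level. The \emph{level vector} of $(\lambda,\mu)$ is $a=(a_1,\ldots,a_n)$, where $a_i$ is the level of box $i$. The \emph{column group} $C\subset\Sn$ consists of the permutations preserving each column of the row bitableau.
\end{definition}

Through this numbering we regard a vector of length $n$ as a filling of the boxes of $(\lambda,\mu)$. The level vector satisfies $a_1\leq\cdots\leq a_n$, and down each column it reads
\begin{equation}\label{eq:columns}
0,2,4,\ldots\ \text{ in the first diagram},\qquad 1,3,5,\ldots\ \text{ in the second diagram}.
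\end{equation}
The Vandermonde determinant, applied to each column, therefore shows that $A_C\,\x^a$ is, up to sign, the Specht polynomial of the row bitableau. Since $\Sn$ permutes the bitableaux of a given shape transitively, $I_{(\lambda,\mu)}$ is generated by the $\Sn$-orbit of $A_C\,\x^a$.

From now on $(\lambda,\mu)$ and $(\theta,\omega)$ are bipartitions of $n$. We denote their level vectors by $a$ and $b$ and their column groups by $C$ and $D$, and we put
\[
f=A_C\,\x^a,\qquad g=A_D\,\x^b .
\]

\begin{example}\label{ex:running}
The row bitableaux of $(\lambda,\mu)=((2,1),(1))$ and $(\theta,\omega)=((1,1,1),(1))$ are
\[
\left(\,\begin{ytableau}1&2\\4\end{ytableau}\ ,\ \begin{ytableau}3\\ \none\end{ytableau}\,\right)
\qquad\text{and}\qquad
\left(\,\begin{ytableau}1\\3\\4\end{ytableau}\ ,\ \begin{ytableau}2\\ \none\\ \none\end{ytableau}\,\right).
\]
Hence $a=(0,0,1,2)$, $b=(0,1,2,4)$, and
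\[
f=\x_3(\x_4^2-\x_1^2),\qquad g=\x_2(\x_3^2-\x_1^2)(\x_4^2-\x_1^2)(\x_4^2-\x_3^2).
\]
\end{example}

\section{The poset of bipartitions}\label{sec:poset}

\begin{definition}[{\cite[Definition 4.1]{DMRV23}}]
The bipartition $(\lambda,\mu)$ \emph{bidominates} $(\theta,\omega)$, written $(\lambda,\mu)\unrhd(\theta,\omega)$, if each partial sum of the sequence $(\lambda_1,\mu_1,\lambda_2,\mu_2,\ldots)$ is at least the corresponding partial sum of $(\theta_1,\omega_1,\theta_2,\omega_2,\ldots)$.
\end{definition}

This order and its four types of covering relations also occur in the work of Achar and Henderson on the enhanced nilpotent cone \cite[Definition 3.6 and Lemma 3.7]{AH08}. We only need its translation into level vectors.

\begin{lemma}\label{lem:order}
Each of the conditions $(\lambda,\mu)\unrhd(\theta,\omega)$ and $a\leq b$ is equivalent to
\begin{equation}\label{eq:count}
\#\{i: b_i\leq k\}\leq\#\{i:a_i\leq k\}\qquad\text{for all integers }k\geq0 .
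\end{equation}
\end{lemma}

\begin{proof}
The number $\#\{i:a_i\leq k\}$ is the sum of the first $k+1$ terms of $(\lambda_1,\mu_1,\lambda_2,\mu_2,\ldots)$, and likewise for $b$. So \eqref{eq:count} is bidominance. As $a$ and $b$ are weakly increasing, both sets in \eqref{eq:count} are initial segments of $[n]$. Hence \eqref{eq:count} says that $b_i\leq k$ implies $a_i\leq k$ for all $i$ and $k$, that is, $a\leq b$.
\end{proof}

The next lemma is the reason for our choice of numbering. Its proof is modelled on the familiar fact that the diagonal term of a Jacobi--Trudi determinant cannot cancel. It uses the strict \emph{rearrangement inequality} (see \cite[\S10.2]{HLP52}): if $\alpha,\beta\in\R^n$ are strictly increasing, then the standard inner product satisfies
\begin{equation}\label{eq:rearr}
\langle\pi\alpha,\beta\rangle<\langle\alpha,\beta\rangle\qquad\text{for all }\pi\in\Sn\setminus\{\id\}.
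\end{equation}
Indeed, for $\pi\neq\id$ the vector $v=\pi\alpha$ has $v_i>v_{i+1}$ for some $i$. Swapping these entries increases $\langle v,\beta\rangle$ by $(v_i-v_{i+1})(\beta_{i+1}-\beta_i)>0$, so only $\pi=\id$ can attain the maximum.

\begin{lemma}\label{lem:sign}
If $\sigma\in C$ and $\tau\in D$ satisfy $\sigma a-a=\tau b-b$, then $\sigma=\tau$.
\end{lemma}

\begin{proof}
Put $\alpha_i=a_i+j/n$ if box $i$ of $(\lambda,\mu)$ is the $j$-th box of its row, and define $\beta$ from $b$ and $(\theta,\omega)$ in the same way. Since $0<j/n\leq1$, our numbering makes $\alpha$ and $\beta$ strictly increasing. The vector $\alpha-a$ is constant on each column of $(\lambda,\mu)$, so it is fixed by $\sigma$. Likewise $\beta-b$ is fixed by $\tau$. The hypothesis thus gives $\sigma\alpha-\alpha=\tau\beta-\beta$, or
\[
\sigma\alpha-\tau\beta=\alpha-\beta .
\]
Permutations preserve Euclidean norms, so comparing the squared norms of the two sides yields
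\[
\langle\alpha,\beta\rangle=\langle\sigma\alpha,\tau\beta\rangle=\langle\tau^{-1}\sigma\alpha,\beta\rangle .
\]
By \eqref{eq:rearr}, $\tau^{-1}\sigma=\id$.
\end{proof}

\section{The posets of Specht ideals and varieties}\label{sec:main}

We can now prove the theorem of Debus, Moustrou, Riener and Verdure.

\begin{theorem}[{\cite[Theorem 5.1]{DMRV23}}]\label{thm:main}
For bipartitions $(\lambda,\mu)$ and $(\theta,\omega)$ of $n$, the following are equivalent:
\begin{enumerate}
\item $(\lambda,\mu)\unrhd(\theta,\omega)$;
\item $I_{(\lambda,\mu)}\supset I_{(\theta,\omega)}$;
\item $V_{(\lambda,\mu)}\subset V_{(\theta,\omega)}$.
\end{enumerate}
\end{theorem}

In view of Lemma~\ref{lem:order}, the implication from (1) to (2) is the following statement.

\begin{proposition}\label{prop:ideals}
If $a\leq b$, then there is an integer $N\geq1$ such that
\begin{equation}\label{eq:identity}
A_D\big(\x^{b-a}f\big)=N g .
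\end{equation}
In particular, $I_{(\theta,\omega)}\subset I_{(\lambda,\mu)}$.
\end{proposition}

\begin{proof}
Expanding $f$, we have
\[
A_D\big(\x^{b-a}f\big)=\sum_{\sigma\in C}\epsilon(\sigma)\,A_D\,\x^{\,b-a+\sigma a}.
\]
The summand for $\sigma=\id$ is $g$, so it suffices to show that every summand is $0$ or $g$.

Fix $\sigma\in C$ and put $e=b-a+\sigma a$. The vector $e$ is non-negative and has the same coordinate sum as $b$. Moreover $e\equiv b\pmod 2$, because $\sigma a\equiv a\pmod 2$ by \eqref{eq:columns}.

If $e$ has two equal entries in a column of $(\theta,\omega)$, then a transposition in $D$ fixes $\x^e$, and $A_D\,\x^e=0$. Otherwise, on each column of $(\theta,\omega)$ the entries of $e$ are distinct non-negative integers of the parity that $b$ has there. By \eqref{eq:columns}, the entries of $b$ are the smallest such integers. As the total sums agree, $e$ and $b$ have the same set of entries on every column, that is, $e=\tau b$ for some $\tau\in D$. Then $\sigma a-a=\tau b-b$, and Lemma~\ref{lem:sign} gives $\sigma=\tau$. The summand is therefore $\epsilon(\sigma)\epsilon(\tau)g=g$, which proves \eqref{eq:identity}.

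The ideal $I_{(\lambda,\mu)}$ is $\Sn$-invariant and contains $f$. Since $N\neq0$ in $\K$, it contains $g$, and hence the orbit of $g$, which generates $I_{(\theta,\omega)}$.
\end{proof}

\begin{example}
In Example~\ref{ex:running} we have $\x^{b-a}=\x_2\x_3\x_4^2$ and
\[
\x^{b-a}f=\x_2\x_3^2\x_4^4-\x_1^2\x_2\x_3^2\x_4^2 .
\]
Antisymmetrizing in $\x_1,\x_3,\x_4$ turns the first term into $g$ and kills the second. This pair is not a covering, since $((1,1),(2))$ and $((1,1),(1,1))$ lie in between.
\end{example}

Passing to zero sets shows that (2) implies (3). The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:varieties}
If $V_{(\lambda,\mu)}\subset V_{(\theta,\omega)}$, then $(\lambda,\mu)\unrhd(\theta,\omega)$.
\end{proposition}

\begin{proof}
Fix $k\geq0$, and define $z\in\Z^n\subset\K^n$ by letting $z_i$ be whichever of $b_i$ and $b_i+1$ has the parity of $k$. The entries of $z$ are non-negative, distinct on each column of $(\theta,\omega)$, and positive on the second diagram. So $g(z)\neq0$ by \eqref{eq:product}. Thus $z\notin V_{(\theta,\omega)}$, and by hypothesis $z\notin V_{(\lambda,\mu)}$. This means that $f(w)\neq0$ for some rearrangement $w$ of $z$.

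By \eqref{eq:product} again, the entries of $w$ are distinct on each column of $(\lambda,\mu)$ and positive on the second diagram. Since $C$ changes $f$ only by a sign, we may assume that they increase down each column. They all have the same parity, so they increase in steps of at least $2$, and \eqref{eq:columns} gives $w\geq a$. As $b_i\leq k$ is equivalent to $z_i\leq k$, we obtain
\[
\#\{i:b_i\leq k\}=\#\{i:z_i\leq k\}=\#\{i:w_i\leq k\}\leq\#\{i:a_i\leq k\}.
\]
This is \eqref{eq:count}, and Lemma~\ref{lem:order} applies.
\end{proof}

\section{Extension to \texorpdfstring{$G(r,1,n)$}{G(r,1,n)} and to arbitrary characteristic}\label{sec:ext}

In \cite[Section 8]{DMRV23} the authors suggest that an order on multipartitions should play the same role for the complex reflection groups $G(r,1,n)$. For the ideals, the argument above confirms this.

Let $r\geq1$, and let $\boldsymbol\lambda=(\lambda^0,\ldots,\lambda^{r-1})$ be an $r$-tuple of partitions of total size $n$. Give the boxes in row $k$ of $\lambda^s$ the level $r(k-1)+s$, and define the numbering, the level vector $a$ and the column group $C$ as in Definition~\ref{def:level}. Then
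\[
f=A_C\,\x^a=\pm\prod_{(i,j)}(\x_i^r-\x_j^r)\ \prod_{s=0}^{r-1}\ \prod_{k\text{ in }\lambda^s}\x_k^s ,
\]
with $(i,j)$ as in \eqref{eq:product}, is a Specht polynomial for $G(r,1,n)$; compare \cite{ATY97}. For a non-zero commutative ring $R$, let $I_{\boldsymbol\lambda}\subset R[\x]$ be the ideal generated by the $\Sn$-orbit of $f$. Let $\boldsymbol\theta$ be a second such tuple, with corresponding data $b$, $D$ and $g$.

\begin{theorem}\label{thm:general}
We have $I_{\boldsymbol\theta}\subset I_{\boldsymbol\lambda}$ if and only if $a\leq b$. In this case
\begin{equation}\label{eq:integral}
g=\sum_{\tau\in D/H}\epsilon(\tau)\,\tau\big(\x^{b-a}f\big),\qquad\text{where } H=\{\sigma\in C\cap D:\sigma(b-a)=b-a\}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $a\leq b$. The proof of Lemma~\ref{lem:sign} is unchanged. The proof of \eqref{eq:identity} holds in $\Z[\x]$ once parity is replaced by the residue modulo $r$, because the levels in a column of the diagram with index $s$ are $s,s+r,s+2r,\ldots$. It shows that the summand of $\sigma\in C$ equals $g$ exactly when $\sigma\in D$ and $b-a+\sigma a=\sigma b$. Hence $N=|H|$. Each $\sigma\in H$ multiplies $\x^{b-a}f$ by $\epsilon(\sigma)$. So the sum in \eqref{eq:integral} is well defined, and $A_D(\x^{b-a}f)$ is $|H|$ times this sum. Cancelling $|H|$ in $\Z[\x]$ gives \eqref{eq:integral} over $\Z$, hence over $R$, and the inclusion follows.

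Conversely, suppose that $g\in I_{\boldsymbol\lambda}$. The monomial $\x^b$ has coefficient $1$ in $g$, so it is divisible by a monomial of some generator of $I_{\boldsymbol\lambda}$. Thus $\pi a\leq b$ for some $\pi\in\Sn$. This implies \eqref{eq:count}, and so $a\leq b$ as in Lemma~\ref{lem:order}.
\end{proof}

\begin{remark}
For $r=1$ we recover the description of inclusions of $\Sn$-Specht ideals by dominance \cite{Woo05,MRV21}. For $r=2$ we find that Theorem~\ref{thm:main} holds over every infinite field: choose elements $t_0=0,t_1,t_2,\ldots$ with distinct squares, and evaluate at $(t_{z_1},\ldots,t_{z_n})$ instead of $z$ in Proposition~\ref{prop:varieties}. For $r\geq3$ the varieties no longer determine the ideals, as was observed in \cite{DG25}. Already for $n=1$, both $\langle\x_1\rangle$ and $\langle\x_1^2\rangle$ are then Specht ideals.
\end{remark}

\section{Conclusion and open questions}\label{sec:end}

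The poset of $B_n$-Specht ideals is the poset of the monomials $\x^a$ under reverse divisibility, and \eqref{eq:integral} turns each divisibility into an explicit certificate of ideal membership. Our argument does not address the conjecture of \cite[Section 8]{DMRV23} on radicality and universal Gr\"obner bases of these ideals. It would also be interesting to know whether a single identity of this kind accounts for the inclusions in type $D$ found in \cite{DG25}, and more generally for those of $G(r,p,n)$, where some generators are sums of several Specht polynomials.

\end{document}
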